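\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A short proof that public requeueing games are balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits requeueing problems in which machines are public goods that can be bought and sold. Atay and Trudeau proved that the core is non-empty whenever the initial queue ranks agents from the highest waiting cost to the lowest. We give a short proof that treats one machine at a time. The gain from buying a machine is divided in proportion to the waiting costs it saves, and the gain from selling one is divided equally. Every core constraint is then a sum of one-line inequalities. We also show that the game is convex, and we shorten the proofs of the two theorems on problems without an initial queue.
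\end{abstract}

\section{Introduction}

Consider a group of agents standing in line in front of identical machines. Opening another machine is costly but speeds up the line, while closing one brings in money but delays some agents. We ask whether the gains from adjusting the number of machines can be divided so that no coalition would rather act alone.

\citet{cpt89} introduced cooperative games in which an initial queue on one machine is rearranged, and \citet{hks99} studied their core for a fixed number of parallel machines. \citet{m03} analyzed problems without an initial queue. \citet{at22,at24} let coalitions choose the number of machines in both settings. Their main result on public machines (Theorem 5) states that the requeueing game with side payments has a non-empty core if the initial order is optimal, whatever the price and the initial number of machines.\footnote{Numbering and comparisons refer to the arXiv version, \citet{at22}. We have seen only the front matter of the journal version, and so cannot compare with its proofs.} Their proof first shows that no two coalitions trade machines in opposite directions, and that larger coalitions trade more. It then checks an allocation built from marginal contributions by two iterative procedures, one for purchases and one for sales.

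By contrast, we write down a core allocation in closed form (Theorem \ref{thm:main}). The verification never asks how many machines a proper coalition would choose, and it needs neither an induction nor a general existence theorem. Its only preliminary is that each machine saves no more than the previous one (Lemma \ref{lem:r}).

That preliminary is known. It is part of Lemma 1 of \citet{at22}, and it is an instance of the convexity of sums of ceiling functions studied by \citet{rs11}. We prove it by a direct count. Charging for a public good according to benefits is the classical idea of Lindahl, whose link with the core appears in \citet{f70} and \citet{k77}. Our contribution is to apply this idea to each machine separately.

Section \ref{sec:queue} sets out the model. Section \ref{sec:requeue} proves the main theorem and then, as a complement, the convexity of the game. Section \ref{sec:games}, which the main proof does not use, treats problems without an initial queue. Section \ref{sec:conc} concludes, and the Appendix contains the proof of Lemma \ref{lem:r}.

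\section{Queueing problems with an endogenous number of machines}
\label{sec:queue}

Each agent in $N=\{1,\ldots,n\}$ owns a job that takes one period on any machine. Agent $i$ loses $w_i$ per period until her job is completed, where $w_1\ge\cdots\ge w_n>0$. A machine costs $b\ge0$. We write $x(S)=\sum_{i\in S}x_i$ for $x\in\mathbb{R}^N$ and $S\subseteq N$, and $a^+=\max\{a,0\}$ for $a\in\mathbb{R}$.

If $k$ machines serve the agents in the order $(1,\ldots,n)$, agent $i$ is served in period $\lceil i/k\rceil$. This order minimizes the total waiting cost on $k$ machines, as it gives the earliest slots to the largest weights. For $l=2,\ldots,n$, let
\[
d_l(S)=\sum_{i\in S}\left(\left\lceil\frac{i}{l-1}\right\rceil-\left\lceil\frac{i}{l}\right\rceil\right)w_i
\qquad\text{and}\qquad r_l=d_l(N)
\]
be the waiting costs that the $l^{th}$ machine saves to $S$ and to $N$. Notice that $d_l$ is additive and that $0\le d_l(S)\le r_l$.

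\begin{lemma}\label{lem:r}
We have $r_2\ge r_3\ge\cdots\ge r_n>0$.
\end{lemma}

In words, the $l^{th}$ machine lets $t$ more agents leave by the end of period $t$. The larger $l$ is, the further back these agents stand, and the less their time is worth.

\section{Public requeueing games}
\label{sec:requeue}

A \emph{public requeueing problem} $(N,m_0,\sigma_0,w,b)$ adds an initial schedule $\sigma_0$ on $m_0\in\{1,\ldots,n\}$ machines. We assume that $\sigma_0$ follows the optimal order $(1,\ldots,n)$, so that agent $i$ is initially served in period $\lceil i/m_0\rceil$.

A coalition $S$ may change the number of machines to any $k\in\{1,\ldots,n\}$. If it buys machines, it pays for them in full and the whole queue moves up. If it sells machines, it receives the fraction $|S|/n$ of the revenue and compensates the other agents for their delay. Its cost savings are
\[
V(S,k)=
\begin{cases}
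\displaystyle\sum_{i\in S}\left(\left\lceil\frac{i}{m_0}\right\rceil-\left\lceil\frac{i}{k}\right\rceil\right)w_i-(k-m_0)b & \text{if } k\ge m_0,\\[3ex]
\displaystyle\frac{|S|}{n}(m_0-k)b-\sum_{i\in N}\left(\left\lceil\frac{i}{k}\right\rceil-\left\lceil\frac{i}{m_0}\right\rceil\right)w_i & \text{if } k\le m_0.
\end{cases}
\]
The \emph{public requeueing game with side payments} is $V(S)=\max_{1\le k\le n}V(S,k)$.\footnote{This is the game $\hat V_{sp}$ of \citet{at22}, with the values used in the proofs of their Lemma 3 and Theorem 5. Reordering the resulting queue does not help. After compensating those it delays, $S$ bears at least the change in total waiting cost, which is non-negative.} Its \emph{core} is
\[
Core(V)=\{x\in\mathbb{R}^N\mid x(N)=V(N)\text{ and }x(S)\ge V(S)\text{ for all }S\subseteq N\},
\]
and the game is \emph{balanced} if the core is non-empty.

\subsection{On the non-emptiness of the core}

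We divide the gain on each machine that is worth selling equally, and the gain on each machine that is worth buying in proportion to the savings it brings.

\begin{theorem}\label{thm:main}
Let $(N,m_0,\sigma_0,w,b)$ be a public requeueing problem whose initial order is $(1,\ldots,n)$, and let $V$ be the associated game with side payments. Then $Core(V)$ contains the allocation
\[
y_i=\sum_{l=2}^{m_0}\frac1n\,(b-r_l)^+ +\sum_{l=m_0+1}^{n}\frac{d_l(\{i\})}{r_l}\,(r_l-b)^+,\qquad i\in N.
\]
\end{theorem}

\begin{proof}
First, we show that $V(S)\le y(S)$ for all $S\subseteq N$. Write $V(S,k)$ as a telescoping sum over the machines traded. Since $d_l(S)/r_l$ and $|S|/n$ lie in $[0,1]$, and all terms in the definition of $y$ are non-negative,
\begin{align}
V(S,k)&=\sum_{l=m_0+1}^{k}\bigl(d_l(S)-b\bigr)\le\sum_{l=m_0+1}^{k}\frac{d_l(S)}{r_l}(r_l-b)\le y(S) &&\text{if }k\ge m_0,\label{buy}\\
V(S,k)&=\sum_{l=k+1}^{m_0}\Bigl(\frac{|S|}{n}b-r_l\Bigr)\le\sum_{l=k+1}^{m_0}\frac{|S|}{n}(b-r_l)\le y(S) &&\text{if }k\le m_0.\label{sell}
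\end{align}

Next, we show that $y(N)\le V(N)$. By Lemma \ref{lem:r}, there is $m\in\{1,\ldots,n\}$ such that $r_l\ge b$ for $l\le m$ and $r_l\le b$ for $l>m$. Hence $y(N)=\sum_{l=m_0+1}^{m}(r_l-b)$ if $m\ge m_0$, and $y(N)=\sum_{l=m+1}^{m_0}(b-r_l)$ if $m<m_0$. In both cases $y(N)=V(N,m)\le V(N)$.
\end{proof}

The allocation $y$ clearly remains in the core of any game $U\le V$ with $U(N)=V(N)$. As in \citet{at22}, this covers the public games without side payments, with or without swaps: these rules only remove options from proper coalitions.

\begin{example}
Let $w=(20,15,13,13,5)$ and $b=18$, as in Example 2 of \citet{at22}. The second machine saves the agents $(0,15,13,26,10)$, and $(r_2,r_3,r_4,r_5)=(64,18,13,5)$. If $m_0=1$, only the second machine yields a positive gain, and $y=\frac{46}{64}(0,15,13,26,10)$. If $m_0=4$, the only positive gain is $18-13=5$, from selling the fourth machine, and $y=(1,1,1,1,1)$.
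\end{example}

\subsection{On the convexity of the game}

Theorem \ref{thm:main} is now fully proved. A further short argument, of the kind used by \citet{t87}, also recovers the particular allocation of Atay and Trudeau. A game is \emph{convex} if $V(S\cap T)+V(S\cup T)\ge V(S)+V(T)$ for all $S,T\subseteq N$.

\begin{proposition}\label{prop:convex}
Under the assumptions of Theorem \ref{thm:main}, $V$ is convex.\footnote{The concluding section of \citet{at22} remarks that the game need not be convex. For the values $V(S,k)$ above, the proposition rules this out.}
\end{proposition}

\begin{proof}
Take $m$ as in the previous proof. If $m\ge m_0$, every summand in \eqref{sell} is non-positive, so each coalition has an optimal $k$ in $K=\{m_0,\ldots,n\}$. If $m<m_0$, every summand in \eqref{buy} is non-positive, and the same holds with $K=\{1,\ldots,m_0\}$.

On $K$ we can write $V(S,k)=\sum_{i\in S}a_i(k)-c(k)$, where $a_i(k)=(\lceil i/m_0\rceil-\lceil i/k\rceil)w_i$ in the first case and $a_i(k)=(m_0-k)b/n$ in the second. In both cases $a_i(k)$ is non-decreasing in $|k-m_0|$. Let $k,k'\in K$ be optimal for $S$ and $T$, and suppose by symmetry that $|k-m_0|\le|k'-m_0|$. Then
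\begin{align*}
V(S\cap T)+V(S\cup T)&\ge V(S\cap T,k)+V(S\cup T,k')\\
&=V(S)+V(T)+\sum_{i\in S\setminus T}\bigl(a_i(k')-a_i(k)\bigr)\ge V(S)+V(T).\qedhere
\end{align*}
\end{proof}

In a convex game, the vector of marginal contributions along any order of the players is in the core \citep{s71}. Agents $1,\ldots,m_0$ are interchangeable in $V$, since none of them gains from a purchase. Averaging over the orders that begin with these agents and continue with $m_0+1,\ldots,n$ therefore gives a core allocation in which the first $m_0$ agents split $V(\{1,\ldots,m_0\})$ equally and the others receive their marginal contributions. This is the allocation of Atay and Trudeau.

\section{Queueing games without an initial queue}
\label{sec:games}

For completeness, we give short proofs of Theorems 1 and 2 of \citet{at22}. Let $n\ge2$, and let $w^T_j$ be the $j^{th}$ largest weight in $T$. Without an initial queue, a non-empty coalition $T$ incurs the cost
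\[
C(T)=\min_{1\le k\le|T|}\Bigl(kb+\sum_{j=1}^{|T|}\lceil j/k\rceil\,w^T_j\Bigr),
\]
and $C(\emptyset)=0$. The core now consists of the $x$ with $x(N)=C(N)$ and $x(T)\le C(T)$ for all $T$. Every such $x$ satisfies
\begin{equation}\label{marg}
x_i\ge u_i:=C(N)-C(N\setminus\{i\})\qquad\text{for all }i\in N.
\end{equation}

\begin{theorem}
Let $z_i=\min\{b+w_i,2w_i\}$ for all $i\in N$.
\begin{enumerate}
\item[(i)] If $b\le w_{\lceil n/2\rceil}$, then $z\in Core(C)$.
\item[(ii)] If $b\le w_{\lfloor n/2\rfloor+1}$, then $Core(C)=\{z\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Charge each machine to its first user. That agent accounts for $b+w_i$ and any other agent for at least $2w_i$, so $z(T)\le C(T)$. Equality holds if at least half of the members of $T$ have $w_i\ge b$: give each of them a machine, and put the others in second position. In (i), this applies to $N$. In (ii), it also applies to every $N\setminus\{i\}$, so $u=z$ and \eqref{marg} forces $x=z$.
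\end{proof}

Let $P(T)=\sum_{j=1}^{|T|}(j-1)w^T_j$, which is the sum of $\min\{w_i,w_j\}$ over the pairs $\{i,j\}\subseteq T$. Notice that $r_2=\sum_{i\in N}\lfloor i/2\rfloor w_i\le P(N)$. Define $\hat C(T)=C(T)-P(N\setminus T)$ for $T\neq\emptyset$, and $\hat C(\emptyset)=0$.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(i)] If $b\ge P(N)$, then $-\hat C$ is convex (that is, $\hat C$ is concave) and $Core(C)=Core(\hat C)\ne\emptyset$.
\item[(ii)] If $r_2\le b<P(N)$, then $Core(C)=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $w^T_j\le w_j$, the $l^{th}$ machine saves $T$ at most $r_l\le r_2\le b$. Thus one machine is optimal, and $C(T)=b+w(T)+P(T)$ for $T\ne\emptyset$. It follows that $u_i=w_i+\sum_{j\ne i}\min\{w_i,w_j\}$. Counting pairs gives $u(T)=w(T)+P(T)+P(N)-P(N\setminus T)$, and so
\[
\hat C(T)=u(T)+\delta\quad\text{for all }T\neq\emptyset,\qquad\text{where }\delta=b-P(N).
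\]
By \eqref{marg}, any $x\in Core(C)$ satisfies $x\ge u$ and $x(N)=C(N)=u(N)+\delta$. This is impossible if $\delta<0$, which proves (ii). If $\delta\ge0$, it implies $x(T)\le\hat C(T)$, so $Core(C)\subseteq Core(\hat C)$. The reverse inclusion holds because $\hat C\le C$ and $\hat C(N)=C(N)$. Finally, an additive function plus a fixed cost $\delta\ge0$ is concave, and its core contains $(u_i+\delta/n)_{i\in N}$.
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

The proof of Theorem \ref{thm:main} bounds what a coalition can gain by letting it trade each machine separately. Lemma \ref{lem:r} shows that this freedom is worth nothing to the grand coalition. Since nothing else is used, the same proof applies if the $l^{th}$ machine trades at a price $b_l$ with $0\le b_2\le\cdots\le b_n$, or if sales revenue is divided in fixed unequal shares. The assumption on the initial order cannot simply be dropped, as Example 3 of \citet{at22} shows.

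\appendix
\section{}

\noindent\emph{Proof of Lemma \ref{lem:r}.} Set $w_i=0$ for $i>n$. Since $\lceil i/k\rceil$ is the number of integers $t\ge0$ with $tk<i$, the coefficient of $w_i$ in $r_l$ is the number of integers $t\ge1$ with $t(l-1)<i\le tl$. Therefore
\[
r_l=\sum_{t\ge1}\sum_{j=0}^{t-1}w_{tl-j}.
\]
Each term is non-negative and non-increasing in $l$, and the first one is $w_l>0$.\footnote{The argument in \citet{at22} compares the coefficient of $w_{i+1}$ in $r_l$ with that of $w_i$ in $r_{l-1}$. This comparison fails for $l=5$ and $i=9$, where the coefficients are $1$ and $0$. The count above confirms their conclusion.}\hfill$\square$

\end{document}
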